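\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Partial gradient regularity for all $p>1$]{Partial gradient regularity for parabolic systems with degenerate diffusion: all exponents $p>1$ and the size of the singular set}
\author{Claude}
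\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of $\partial_t u-\Div a(x,t,u,Du)=0$. The vector field $a$ has $p$-growth and no Uhlenbeck structure, is H\"older continuous in $(x,u)$ and measurable in $t$, and behaves like the $p$-Laplacian for small gradients. Partial H\"older continuity of $Du$ has so far been available for $p>\frac{2n}{n+2}$. We prove it for every $p>1$, and we show that the singular set has parabolic Hausdorff dimension less than $n+2$. No further hypothesis is needed for $p\ge\frac{2n}{n+2}$. For smaller $p$ we require $Du\in L^q_\loc$ with $q>\frac{n(2-p)}{2}$, and this threshold is sharp: below it the regular set can be empty. We also show that, for every $p\neq2$, partial regularity fails without the condition on small gradients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the regularity of the spatial gradient of weak solutions $u:\Omega_T\to\R^N$ to degenerate or singular parabolic systems
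\begin{equation}\label{sys}
\partial_t u-\Div a(z,u,Du)=0\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$ is open and $z=(x,t)$. The vector field $a$ has $p$-growth for an arbitrary $p>1$ and need not point in the direction of the gradient.

Let us recall what is known. For the $p$-Laplace system the gradient is H\"older continuous everywhere. This is due to Uhlenbeck \cite{U} in the stationary case and to DiBenedetto and Friedman \cite{DF,DiB} in the evolutionary case with
\[
p>p_*:=\frac{2n}{n+2}.
\]
General systems have singular solutions \cite{Ne,SY}, so one asks for regularity on an open set of full measure. For degenerate stationary problems this was obtained by Duzaar and Mingione \cite{DM04}. Non-degenerate parabolic systems were treated in \cite{DM05,DMS,Sch}, and \cite{DM05,DMS} also estimate the dimension of the singular set, following the elliptic work of Mingione \cite{Mi1,Mi2}. For degenerate parabolic systems with $a=a(Du)$, partial regularity is a theorem of B\"ogelein, Duzaar and Mingione \cite{BDM}, extended to Orlicz growth by Ok, Scilla and Stroffolini \cite{OSS}. Partial continuity of $u$ itself for discontinuous coefficients is studied in \cite{Li}. The result closest to ours is that of B\"auerlein \cite{Ba}: if $p_*<p\ne2$, if $a$ is H\"older continuous in $(x,t,u)$, and if $a$ behaves like the $p$-Laplacian for small gradients, then $Du$ is H\"older continuous outside a closed null set. The theorems of \cite{BDM,OSS,Ba} all require $p>p_*$ and such a condition on small gradients, and they give no dimension estimate.

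In the range $p\le p_*$ the energy space is not compactly embedded in $L^2$, and the caloric approximation lemmas behind these results are not available. The existing theory there relies on structure. B\"ogelein, Duzaar, Gianazza, Liao and Scheven \cite{BDGLS} prove Schauder estimates for bounded solutions of systems with Uhlenbeck structure. B\"ogelein, Duzaar, Gianazza and Liao \cite{BDGL} prove boundedness and higher integrability for solutions in $L^r_\loc$, $r>n(2-p)/p$, of quasi-diagonal systems. We are not aware of a partial regularity result for general systems with $p\le p_*$.

We extend the theorem of \cite{Ba} to all $p>1$, identify the integrability threshold that is needed for $p<p_*$, and remove all regularity of $a$ in time. We also replace ``null set'' by a dimension estimate, which appears to be new for degenerate systems even if $p>p_*$. Finally, we show that the condition on small gradients cannot be omitted.

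\section{Assumptions and results}

Let $p>1$ and $n,N\ge1$. The Borel map $a:\Omega_T\times\R^N\times\R^{Nn}\to\R^{Nn}$ is of class $C^1$ with respect to $\xi\neq0$, vanishes at $\xi=0$, and satisfies the \textbf{growth and ellipticity conditions}
\begin{equation}\label{A1}
|a(z,u,\xi)|\le L|\xi|^{p-1},\qquad D_\xi a(z,u,\xi)\xi'\cdot\xi'\ge\nu|\xi|^{p-2}|\xi'|^2
\end{equation}
for all $z$, $u$, $\xi\ne0$ and $\xi'$, where $0<\nu\le L$. For every $M\ge1$ we assume that
\begin{equation}\label{A2}
\begin{gathered}
\text{the maps }\xi\mapsto\lambda^{2-p}D_\xi a(z,u,\lambda\xi),\quad 0<\lambda\le1,\ z\in\Omega_T,\ u\in\R^N,\\
\text{are uniformly bounded and equicontinuous on }\{1/M\le|\xi|\le M\}.
\end{gathered}
\end{equation}
For some $\beta\in(0,1)$ we require \textbf{H\"older continuity in $(x,u)$},
\begin{equation}\label{A3}
|a(x,t,u,\xi)-a(x',t,u',\xi)|\le L\big(|x-x'|+|u-u'|\big)^\beta|\xi|^{p-1}.
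\end{equation}
Finally, $a$ has \textbf{$p$-Laplace behavior for small gradients}: there are a scalar function $\tilde a$ and, for each $\delta>0$, a number $\eta(\delta)>0$ such that
\begin{equation}\label{A4}
\big|a(z,u,\xi)-\tilde a(z,u)|\xi|^{p-2}\xi\big|\le\delta|\xi|^{p-1}\qquad\text{whenever }|\xi|\le\eta(\delta).
\end{equation}
By \eqref{A1} we have $a\cdot\xi\ge\frac{\nu}{p-1}|\xi|^p$ and $\frac\nu{p-1}\le\tilde a\le L$. Conditions \eqref{A1}--\eqref{A3} follow from the hypotheses of \cite{Ba}, and \eqref{A4} is the form in which the behavior at the origin is used there.

A weak solution is a distributional solution of \eqref{sys} which locally belongs to $C^0_tL^2_x\cap L^p_tW^{1,p}_x$. Its \textbf{regular set} $\mathcal R$ is the largest open set on which $Du$ has a continuous representative, and $\Sigma=\Omega_T\setminus\mathcal R$ is its \textbf{singular set}. We write $\dim_{\mathcal P}$ for the Hausdorff dimension in the parabolic metric, in which $\R^{n+1}$ has dimension $n+2$.

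\begin{Theo}[Partial regularity]\label{T1}
Let $p>1$ and let $u$ be a weak solution of \eqref{sys} under the assumptions \eqref{A1}--\eqref{A4}. If $p<\frac{2n}{n+2}$, suppose in addition that
\begin{equation}\label{Aq}
Du\in L^q_\loc(\Omega_T)\qquad\text{for some }q>\frac{n(2-p)}2.
\end{equation}
Then
\[
Du\in C^{\alpha,\alpha/2}_\loc(\mathcal R)\quad\text{with }\alpha=\min\{\beta,\alpha_0\},\qquad\text{and}\qquad\dim_{\mathcal P}\Sigma\le n+2-\gamma_0 .
\]
In particular $|\Sigma|=0$. Here $\alpha_0>0$ depends only on $n,N,p,\nu,L$. The number $\gamma_0>0$ depends in addition on $\beta$, and on $q$ if $p<\frac{2n}{n+2}$.
\end{Theo}

\begin{Theo}[Description of the singular set]\label{T2}
Let $p>1$ and let $u$ be any weak solution of \eqref{sys} under \eqref{A1}--\eqref{A4}. Fix $q\ge p$ with $q>\frac{n(2-p)}2$. Then $z_0\in\mathcal R$ if and only if there are $A\in\R^{Nn}$ and radii $\varrho_j\downarrow0$ with
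\[
\lim_{j\to\infty}\fint_{Q_{\varrho_j}(z_0)}|Du-A|^p\,dz=0\qquad\text{and}\qquad\sup_j\fint_{Q_{\varrho_j}(z_0)}|Du|^q\,dz<\infty,
\]
where $Q_\varrho(z_0)=B_\varrho(x_0)\times(t_0-\varrho^2,t_0+\varrho^2)$. Moreover $Du\in C^{\alpha,\alpha/2}_\loc(\mathcal R)$ with $\alpha$ as above.
\end{Theo}

For a large class of fields, \eqref{Aq} can be replaced by the condition on $u$ that is customary for the $p$-Laplace system.

\begin{Theo}[Solutions in $L^r$]\label{T3}
Let $1<p<\frac{2n}{n+2}$. Assume \eqref{A1}--\eqref{A4}, with $a$ independent of $u$ and $\beta>\frac{2-p}p$. If a weak solution belongs to $L^r_\loc(\Omega_T)$ for some $r>\frac{n(2-p)}p$, then $|\Sigma|=0$.
\end{Theo}

Since $\frac{2-p}p<1$, this covers all fields $a=a(t,\xi)$. In particular, bounded solutions of autonomous systems are partially regular for every $p>1$. Neither of the two integrability thresholds can be lowered.

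\begin{Theo}[Sharpness of the thresholds]\label{T4}
Let $1<p<\frac{2n}{n+2}$. The scalar equation $\partial_tu=\Div(|Du|^{p-2}Du)$ has a weak solution in $\R^n\times(0,1)$ such that $Du\in L^q_\loc$ for all $q<\frac{n(2-p)}2$, $u\in L^r_\loc$ for all $r<\frac{n(2-p)}p$, and $\mathcal R=\emptyset$.
\end{Theo}

Our last result shows that \eqref{A4} can be dropped neither from Theorem \ref{T1} nor from Theorem \ref{T3}.

\begin{Theo}[The condition on small gradients]\label{T5}
Let $1<p\ne2$, $n\ge3$ and $N=\frac{n(n+1)}2-1$. There is a $p$-homogeneous function $\mathsf F:\R^{Nn}\to[0,\infty)$, smooth with positive definite Hessian outside the origin, with the following property. For every $\varepsilon>0$ the system $\partial_tu=\Div D\mathsf F(Du)$ has a bounded weak solution in $B_1\times(0,1)$ with $|\mathcal R|<\varepsilon$. The field $a=D\mathsf F$ satisfies \eqref{A1}--\eqref{A3}.
\end{Theo}

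\begin{remark}
For $p=p_*$ we show that the higher integrability theorem of Kinnunen and Lewis \cite{KL} remains true without extra hypotheses (Proposition \ref{P:crit}). This was known for the scalar $p$-Laplace equation, while the case of systems is left open in \cite[Remark 1.6]{BDGL}.
\end{remark}

\begin{remark}
Two questions for $p<p_*$ are not settled here: the endpoints $q=\frac{n(2-p)}2$ and $r=\frac{n(2-p)}p$, and whether Theorem \ref{T3} holds for small $\beta$ or for $u$-dependent fields. We do not claim that $\gamma_0$ is optimal.
\end{remark}

\subsection{Strategy of proof}
Compactness for small $p$ needs an $L^r$-estimate with $r>2$, and general systems have no such estimate. We therefore add to $a$ a large radial term $DG(\xi)$ that vanishes for $|\xi|\le R$. The \textbf{penalized system} can be tested with $|v|^{r-2}v$. For this system we prove $\varepsilon$-regularity by blow-up. As in \cite{DF,DM04,BDM,Ba}, we separate a non-degenerate from a degenerate regime.

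The main new step is the return to \eqref{sys}. Let $Y$ be the energy of $u$ on the set where $Du$ is far from a given matrix $A$, and let $v$ solve the penalized system with the boundary values of $u$. If $Y$ is small, then $|Dv|\le R$ outside a boundary layer whose width is a power of $Y$. Since $G$ is convex, only this layer contributes to the comparison estimate for $Du-Dv$. Hole filling, as in Widman \cite{W}, now shows that removing the layer reduces $Y$ by a fixed factor. The widths of the successive layers are summable, so $Y$ vanishes on a smaller cylinder. There $u$ itself solves the penalized system.

\subsection{Plan of the paper}
Section \ref{S:pre} introduces the penalized field, and Section \ref{S:cacc} contains its energy estimates. Section \ref{S:model} recalls the estimates for the model systems. The $\varepsilon$-regularity theorem and Theorem \ref{T2} are proved in Section \ref{S:reg}, Theorems \ref{T1} and \ref{T3} in Section \ref{S:size}, and Theorems \ref{T4} and \ref{T5} in Section \ref{S:ex}.

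\section{Notation and preliminaries}\label{S:pre}

\subsection{Notation}
We use the intrinsic cylinders
\[
Q^{(\lambda)}_\varrho(z_0)=B_\varrho(x_0)\times(t_0-\lambda^{2-p}\varrho^2,t_0+\lambda^{2-p}\varrho^2),
\]
and omit $\lambda=1$ and $z_0=0$. The mean of $f$ over $E$ is $(f)_E$. Affine maps $\ell$ do not depend on time. Test functions involving the solution are justified by Steklov averages.

\subsection{The \texorpdfstring{$V$}{V}-function}
Let $V(\xi)=|\xi|^{\frac{p-2}2}\xi$. For $\mu\ge0$ the function
\[
W_\mu(s)=\int_0^s(\mu+\sigma)^{p-2}\sigma\,d\sigma\approx(\mu+s)^{p-2}s^2
\]
is convex and increasing, and we put $W=W_1$. It is standard that
\begin{equation}\label{V1}
|V(\xi)-V(\xi')|^2\approx W_{|\xi|}(|\xi-\xi'|)\approx(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,
\end{equation}
and that \eqref{A1} implies, with $c_0=c_0(p,\nu)>0$,
\begin{equation}\label{mono}
\big(a(z,u,\xi)-a(z,u,\xi')\big)\cdot(\xi-\xi')\ge c_0|V(\xi)-V(\xi')|^2.
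\end{equation}
For $s,s'\ge0$, $0\le h\le1$ and $\varepsilon>0$ we have Young's inequalities
\begin{equation}\label{Y1}
W'(s)s'\le\varepsilon W(s)+C_\varepsilon W(s'),\qquad hs\le\varepsilon W(s)+C_\varepsilon h^2.
\end{equation}
By scaling, the second one gives
\begin{equation}\label{Y2}
h|\xi'|^{p-1}|\xi-\xi'|\le\varepsilon|V(\xi)-V(\xi')|^2+C_\varepsilon h^2|\xi'|^p.
\end{equation}
Using \eqref{A2} for $|\xi-B|\le|B|/2$ and \eqref{A1} otherwise, we also obtain
\begin{equation}\label{flux}
|a(z,u,\xi)-a(z,u,B)|\le C_MW'(|\xi-B|)\qquad\text{if }1/M\le|B|\le M.
\end{equation}
For every fixed $B$, including $B=0$, the left side is thus at most $C(|\xi-B|+|\xi-B|^{p-1})$.

\subsection{Poincar\'e and Gagliardo--Nirenberg inequalities}
Let $\partial_tw=\Div F$ in $Q_1$. Note that any function of $t$ may be subtracted from $F$. For $\psi\in C_0^\infty(B_1)$ and almost all $t_1,t_2$,
\begin{equation}\label{glue}
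\Big|\int_{B_1}\big(w(x,t_2)-w(x,t_1)\big)\psi\,dx\Big|\le\|D\psi\|_\infty\|F\|_{L^1(Q_1)}.
\end{equation}
Together with Poincar\'e's inequality on time slices this yields (cf.\ \cite[Lemma 3.1]{BDM})
\begin{equation}\label{poin}
\|w-(w)_{Q_1}\|_{L^s(Q_1)}\le C\big(\|Dw\|_{L^s(Q_1)}+\|F\|_{L^1(Q_1)}\big),\qquad1\le s\le\infty.
\end{equation}
If $\partial_tw_k=\Div F_k$ and $w_k$, $Dw_k$, $F_k$ are bounded in $L^1$ of a cylinder, then $(w_k)$ is relatively compact in $L^1$ \cite{Si}. Finally, for $s,\sigma\ge1$ and a cylinder $Q=B\times I$,
\begin{equation}\label{GN}
\int_Q|g|^{\frac{s(n+\sigma)}n}dz\le C\int_Q\big(|Dg|^s+|g|^s\big)dz\ \Big(\sup_{t\in I}\int_B|g|^\sigma dx\Big)^{\frac sn}.
\end{equation}

\subsection{The penalized vector field}
Until the end of Section \ref{SS:remove} we fix a matrix $A\in\R^{Nn}$ and an exponent $r\ge2$ with
\begin{equation}\label{kappa}
\kappa:=p-\frac{n(2-p)}r>0,\qquad\text{and }r=2\text{ if }p\ge2.
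\end{equation}
We set $m=\max\{r,p\}$, $\bar r=r+p-2$ and $m^*=\bar r+\frac{rp}n$. Then $\bar r\le m<m^*$. A constant is called \emph{universal} if it depends only on $n,N,p,\nu,L,r$. Other constants may also depend on $A$, $\beta$, and the bounds and moduli in \eqref{A2} and \eqref{A4}.

Put $\nu_1=\frac{\nu}{2(p-1)}$. Let $R=|A|+1$ if $A\ne0$, and $R=\frac12\eta(\nu_1/r)$ if $A=0$. Take a smooth non-decreasing $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[\frac32,\infty)$, and define
\[
G(\xi)=\Gamma\int_0^{|\xi|}\chi(\sigma/R)\,\sigma^{p-1}d\sigma,\qquad\text{so that}\qquad DG(\xi)=\Gamma\chi(|\xi|/R)|\xi|^{p-2}\xi.
\]
The function $G$ is smooth and convex, and $G(\xi)\ge c(p)\Gamma|\xi|^p$ for $|\xi|\ge2R$. By \eqref{Y2} we can fix a universal $\Gamma\ge rL$ such that
\begin{equation}\label{G1}
2L|\xi'|^{p-1}|\xi-\xi'|\le\tfrac{c_0}2|V(\xi)-V(\xi')|^2+G(\xi')+CR^p\qquad\text{for all }\xi,\xi'.
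\end{equation}
Moreover,
\begin{equation}\label{G2}
G(\xi)\le C\big(|\xi|^{p/2}-R^{p/2}\big)_+^2\le C|V(\xi)-V(\xi')|^2\qquad\text{if }|\xi'|\le R.
\end{equation}

The field $b=a+DG$ satisfies \eqref{A1} with $L+\Gamma$ in place of $L$, and it satisfies \eqref{A2} and \eqref{A4} with new moduli. For a unit vector $e\in\R^N$ let $\Pi_e=e\otimes e$. We claim that
\begin{equation}\label{tame}
b(\xi)\cdot(\xi+\vartheta\,\Pi_e\xi)\ge\nu_1|\xi|^p-\Lambda\qquad\text{for all }\xi,\ |e|=1,\ 0\le\vartheta\le r-2,
\end{equation}
where $\Lambda=rL(2R)^p$ if $A\neq0$, and $\Lambda=0$ if $A=0$. Indeed, $\xi\cdot\Pi_e\xi\ge0$. Hence the contribution of $DG$ is non-negative, and it is at least $\Gamma|\xi|^p$ for $|\xi|\ge2R$. The contribution of $a$ is at least $(2\nu_1-rL)|\xi|^p$. If $A=0$ and $|\xi|\le2R$, it is at least $\nu_1|\xi|^p$ by \eqref{A4}. Inequality \eqref{tame} is a weak form of the structure condition of Meier \cite{Me} that is assumed in \cite{BDGL}.

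Let $\B$ be the class of all Borel fields $b(z,\xi)$ on a cylinder, independent of $u$, that satisfy \eqref{A1}, \eqref{A2}, \eqref{A4} and \eqref{tame} with the same constants and moduli as $a+DG$. For $b\in\B$, a \emph{$b$-solution} is a weak solution of $\partial_tv=\Div b(z,Dv)$, and $[b]$ is the least constant with
\[
|b(x,t,\xi)-b(x',t,\xi)|\le[b]\,|x-x'|^\beta|\xi|^{p-1}.
\]
If $v$ is a $b$-solution on $Q_\varrho^{(\lambda)}(z_0)$, then
\begin{equation}\label{scale}
\tilde v(x,t)=(\lambda\varrho)^{-1}v(x_0+\varrho x,t_0+\lambda^{2-p}\varrho^2t)
\end{equation}
solves on $Q_1$ the system with the field $b_\lambda(\cdot,\xi)=\lambda^{1-p}b(\cdot,\lambda\xi)$, written in the new variables. The H\"older constant of this field is at most $\varrho^\beta[b]$. The field belongs to $\B$ if $\lambda=1$, and also if $A=0$ and $\lambda\le1$.

\section{Caccioppoli inequality and \texorpdfstring{$L^r$}{Lr}-smoothing}\label{S:cacc}

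Given a map $w$ and $j>1$, we write
\begin{equation}\label{phi}
f=\max\{|w|,1\},\qquad\phi=\min\{f,j\}^{r-2}.
\end{equation}
Then $D(\phi w)=\phi\,(Dw+\vartheta\,\Pi_{w/|w|}Dw)$ with $\vartheta=(r-2)\one_{\{1<|w|<j\}}$. Moreover, as a function of $w$, the vector $\phi w$ is the gradient of a convex function that lies between $\phi|w|^2/r$ and $\phi|w|^2$.

\begin{Lem}\label{L:cacc}
Let $b\in\B$ with $[b]\le1$, let $v\in L^m(Q_1)$ be a $b$-solution in $Q_1$, and let $\ell$ be affine with $1/M\le|D\ell|\le M$. Put $w=v-\ell$ and $E^2=\int_{Q_1}(|w|^2+|w|^m)\,dz+[b]^2$. Then, with $C=C(M)$,
\begin{gather}
\sup_{|t|<9/16}\int_{B_{3/4}}|w|^2dx+\int_{Q_{3/4}}W(|Dw|)\,dz\le CE^2,\label{C1}\\
\int_{Q_{3/4}}(|w|-1)_+^{m^*}dz\le CE^{2+\frac{2p}n},\qquad\int_{Q_{3/4}}\min\{|w|,2\}^{2+\frac2n}dz\le CE^{2+\frac2n}.\label{C2}
\end{gather}
\end{Lem}

\begin{proof}
We have $\partial_tw=\Div F$ with $F=b(z,Dv)-b(0,t,D\ell)$. By \eqref{mono}, \eqref{Y1} and \eqref{flux},
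\[
|F|\le C\big(W'(|Dw|)+[b]\big),\qquad F\cdot Dw\ge cW(|Dw|)-C[b]^2.
\]
We use the second inequality on $\{|w|\le1\}$, where $\phi=1$. On $\{|w|>1\}$ we use \eqref{tame} instead:
\begin{align*}
F\cdot D(\phi w)&\ge\phi\big[\nu_1|Dv|^p-C(1+|Dv|+|Dv|^{p-1})\big]\\
&\ge c\,\phi\big[|Dw|^p+W(|Dw|)\big]-C\phi.
\end{align*}
Test with $\zeta^k\phi w$, where $k=\max\{2,p\}$ and $\zeta\in C_0^\infty(Q_1,[0,1])$ equals $1$ on $Q_{3/4}$. Since $\zeta^kW(s/\zeta)\le CW(s)$, \eqref{Y1} gives
\[
\phi\,\zeta^{k-1}|F||w|\le\varepsilon\phi\,\zeta^kW(|Dw|)+C_\varepsilon\phi\big(W(|w|)+|w|^2+[b]^2\big).
\]
On $\{|w|>1\}$ we have $\phi(1+|w|^2+W(|w|))\le C|w|^m$. We absorb the first term and let $j\to\infty$. This proves \eqref{C1} and also
\[
\sup_{|t|<9/16}\int_{B_{3/4}}|w|^rdx+\int_{Q_{3/4}\cap\{|w|>1\}}|w|^{r-2}|Dw|^pdz\le CE^2.
\]
The first estimate in \eqref{C2} follows from \eqref{GN} with $g=(|w|-1)_+^{\bar r/p}$, $s=p$ and $\sigma=rp/\bar r$. For the second take $g=\min\{|w|,2\}^2$ and $s=\sigma=1$, and note that $|Dg|\le C(|w|^2+W(|Dw|))$ by \eqref{Y1}.
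\end{proof}

The next lemma says that for $p<2$ an initial oscillation of size $K$ in $L^r$ is forgotten after time $K^{2-p}$. Its first step is a local estimate of Herrero--Pierre type \cite{HP}.

\begin{Lem}\label{L:smooth}
Let $p<2$, $S\ge1$ and $b\in\B$. Let $v\in C([-S,1];L^2(B_2))\cap L^p(-S,1;W^{1,p}(B_2))$ be a $b$-solution with
\[
\inf_{c\in\R^N}\|v(\cdot,-S)-c\|_{L^r(B_2)}^{2-p}\le S,\qquad\fint_{B_2\times(-s,0)}|Dv-A|^pdz\le1\quad\text{for }1\le s\le S.
\]
Then $\inf_c\int_{Q_1}|v-c|^rdz\le C$, with $C$ independent of $S$.
\end{Lem}

\begin{proof}
Let $K\ge1$ with $s:=K^{2-p}\le S$, and let $\varrho\in[\frac32,2]$. We say that $H(K,\varrho)$ holds if
\[
\|v(\cdot,t_0)-c\|_{L^r(B_\varrho)}\le K\qquad\text{for some }c\in\R^N\text{ and }t_0\in[-s,-s/2].
\]
By assumption $H(S^{1/(2-p)},2)$ holds with $t_0=-S$.

\textbf{Step 1: Energy estimate.} Assume $H(K,\varrho)$, put $w=v-c$, and let $0<\sigma\le\frac12$. Choose $\zeta\in C_0^\infty(B_\varrho,[0,1])$ with $\zeta=1$ on $B_{\varrho-\sigma}$ and $|D\zeta|\le2/\sigma$. Let $k=\frac{pr}{2-p}$ and $y(t)=\int\phi f^2\zeta^kdx$, which is a bounded function. Since $\phi\le f^{r-2}$, we have $\phi f^p\zeta^{k-p}\le(\phi f^2\zeta^k)^{\bar r/r}$. Testing with $\zeta^k\phi w$ and using \eqref{tame}, we find
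\begin{align*}
\sup_{[t_0,1]}y+\int_{t_0}^1\!\!\int\phi|Dv|^p\zeta^kdx\,dt&\le CK^r+C\sigma^{-p}\int_{t_0}^1\!\!\int\phi f^p\zeta^{k-p}dx\,dt\\
&\le CK^r+C\sigma^{-p}K^{2-p}\Big(\sup_{[t_0,1]}y\Big)^{\bar r/r}.
\end{align*}
As $1-\bar r/r=(2-p)/r$, Young's inequality and $j\to\infty$ give
\begin{equation}\label{HP}
\sup_{[t_0,1]}\int_{B_{\varrho-\sigma}}f^rdx+\int_{t_0}^1\big\|f^{\bar r/p}\big\|^p_{W^{1,p}(B_{\varrho-\sigma})}dt\le C\sigma^{-k}K^r.
\end{equation}

\textbf{Step 2: Iteration.} By \eqref{HP} and the hypothesis on $Dv$, there is $t_1\in[-s/2,-s/4]$ with
\[
\big\|f^{\bar r/p}(\cdot,t_1)\big\|^p_{W^{1,p}(B_{\varrho-\sigma})}\le C\sigma^{-k}K^{\bar r},\qquad\|Dv(\cdot,t_1)\|_{L^p(B_2)}\le C.
\]
Condition \eqref{kappa} means $n\bar r>(n-p)r$. Hence Sobolev's inequality bounds $\|f(\cdot,t_1)\|_{L^{r_1}(B_{\varrho-\sigma})}$ by $C\sigma^{-k/\bar r}K$ for some $r_1>r$. Let $c_1$ be the mean of $v(\cdot,t_1)$ on $B_{\varrho-\sigma}$. Then $v(\cdot,t_1)-c_1$ obeys the same bound in $L^{r_1}$, and its $L^1$-norm is at most $C$. By interpolation,
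\[
\|v(\cdot,t_1)-c_1\|_{L^r(B_{\varrho-\sigma})}\le C(\sigma^{-k/\bar r}K)^{\theta}\qquad\text{with }\theta=\theta(n,p,r)<1.
\]
Take $\sigma=K^{-\gamma}$, where $\gamma>0$ satisfies $(1+\gamma k/\bar r)\theta<1$. Then for $K\ge K_*$, with $K_*$ large,
\[
H(K,\varrho)\ \Longrightarrow\ H\big(2^{-1/(2-p)}K,\ \varrho-K^{-\gamma}\big).
\]
We iterate until $K<K_*$ for the first time. If $K_*$ is large, the total loss of radius is at most $CK_*^{-\gamma}\le\frac12$, and the last time $t_0$ is at most $-1$. Now \eqref{HP} with $\sigma=\frac12$ proves the lemma.
\end{proof}

\section{Regularity theory for the model systems}\label{S:model}

\subsection{The degenerate theory}

\begin{Lem}\label{L:plap}
Let $\tilde b(t)$ be measurable with values between two positive universal constants. Let $v$ be a weak solution of $\partial_tv=\Div(\tilde b(t)|Dv|^{p-2}Dv)$ in $Q_{3/4}$ with $\int_{Q_{3/4}}|v|^mdz\le|Q_1|$. Then there are universal constants $C_1\ge4$ and $\alpha_1>0$ with
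\[
|Dv(0)|\le C_1,\qquad\sup_{Q_\varrho}|v-v(0)-Dv(0)x|\le C_1\varrho^{1+\alpha_1}\quad\text{for }0<\varrho\le\tfrac14.
\]
\end{Lem}

\begin{proof}
First, $\osc_{Q_{1/2}}v$ is universally bounded. For $p\le p_*$ this is \cite[Theorem 1.1]{BDGL}, which bounds $|v|$ locally by its $L^r$-norm when $n(p-2)+rp>0$. For $p>p_*$ the substitution $t\mapsto\int_0^t\tilde b$ leads to the $p$-Laplace system. The energy estimate bounds $Dv$ in $L^p_\loc$, then \cite[Chapter VIII, Theorems 5.1 and 5.2]{DiB} bound it in $L^\infty_\loc$, and \eqref{poin} applies.

By \cite[Theorem 1.1]{BDGLS}, which holds for all $p>1$ and for coefficients measurable in time, the oscillation of $v$ controls a local H\"older norm of $Dv$, with a universal exponent. Hence on $Q_\varrho$ both $Dv$ and $|Dv|^{p-2}Dv$ differ from their values at $0$ by at most $C\varrho^{\alpha_1}$. Now apply \eqref{poin} with $s=\infty$, rescaled to $Q_\varrho$, to $v-Dv(0)x$.
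\end{proof}

\subsection{The linear theory}

\begin{Lem}\label{L:lin}
Let $\mathcal A(t)$ be measurable, bounded and uniformly positive definite on $\R^{Nn}$. If $w\in L^2(Q_{3/4})$ solves $\partial_tw=\Div(\mathcal A(t)Dw)$ in the sense of distributions, then
\[
|Dw(0)|+\varrho^{-2}\sup_{Q_\varrho}|w-w(0)-Dw(0)x|\le C\|w\|_{L^2(Q_{3/4})}\qquad\text{for }0<\varrho\le\tfrac14.
\]
\end{Lem}

\begin{proof}
Spatial mollifications of $w$ and their spatial derivatives solve the same system. Repeated use of the energy estimate bounds all spatial derivatives of $w$ on $Q_{1/2}$. The system then bounds $\partial_tw$ and $\partial_tDw$.
\end{proof}

\section{Partial gradient regularity}\label{S:reg}

\subsection{The non-degenerate regime}
We use the excess
\[
E(\varrho,\ell)^2=\fint_{Q_\varrho}\Big|\frac{v-\ell}\varrho\Big|^2+\Big|\frac{v-\ell}\varrho\Big|^m\,dz.
\]

\begin{Lem}\label{L:NDR}
For every $M\ge1$ there are $\varepsilon_1\in(0,1]$ and $C$ with the following property. Let $b\in\B$, let $v$ be a $b$-solution in $Q_1$, and suppose that $E(1,\ell)+[b]\le\varepsilon_1$ for an affine $\ell$ with $1/M\le|D\ell|\le M$. Then $\|Dv\|_{C^{\beta,\beta/2}(Q_{1/4})}\le C$.
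\end{Lem}

\begin{proof}
\textbf{Step 1: Excess improvement.} We claim that there is $C_0$ such that for each $\vartheta\in(0,\frac14)$ some $\varepsilon\in(0,1)$ has the following property. If
\[
\tfrac1{2M}\le|D\ell|\le2M,\qquad0<e\le\varepsilon,\qquad E(1,\ell)\le e,\qquad[b]\le\varepsilon e,
\]
then there is an affine $\ell'$ with $|D\ell'-D\ell|\le C_0e$ and $E(\vartheta,\ell')\le C_0\vartheta e$.

Suppose that $v_k,b_k,\ell_k,e_k$ violate this for $\varepsilon=1/k$. Put $w_k=v_k-\ell_k$ and $\hat w_k=w_k/e_k$. We work on $Q_{3/4}$. By \eqref{C1}, $\int W(|Dw_k|)\,dz\le Ce_k^2$, so $D\hat w_k$ is bounded in $L^1$ by \eqref{Y1}. With $\mathcal A_k(t)=D_\xi b_k(0,t,D\ell_k)$ we write
\[
b_k(z,Dv_k)-b_k(0,t,D\ell_k)=\mathcal A_k(t)Dw_k+F_k.
\]
By \eqref{A1} and \eqref{A2}, for every $\sigma>0$,
\[
|F_k|\le\sigma|Dw_k|+C_\sigma W(|Dw_k|)+[b_k]\,|Dv_k|^{p-1}.
\]
Thus $F_k/e_k\to0$ in $L^1$. Along a subsequence, $\hat w_k\to w$ in $L^1$ and $\mathcal A_k\to\mathcal A$ weakly$^*$ in $L^\infty$.

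By \eqref{C2}, $\int_{\{|w_k|>2\}}|w_k|^mdz=o(e_k^2)$, and $\hat w_k\one_{\{|w_k|\le2\}}$ is bounded in $L^{2+2/n}$. Therefore
\begin{equation}\label{conv}
\hat w_k\to w\text{ in }L^2,\qquad\text{and}\qquad\int|w_k|^mdz=o(e_k^2)\quad\text{if }m>2.
\end{equation}
Since $\mathcal A_k$ does not depend on $x$, we can move all derivatives to the test function and pass to the limit. We get $\partial_tw=\Div(\mathcal A(t)Dw)$ and $\|w\|_{L^2}\le C$. Let $\ell_k'=\ell_k+e_k(w(0)+Dw(0)x)$. Lemma \ref{L:lin} and \eqref{conv} give $|D\ell'_k-D\ell_k|\le Ce_k$ and $\limsup_ke_k^{-1}E(\vartheta,\ell_k')\le C\vartheta$, with $C$ independent of $\vartheta$. This is a contradiction if $C_0>C$.

\textbf{Step 2: Iteration.} Fix $\vartheta$ with $C_0\vartheta\le\vartheta^\beta$, and then $e\le\varepsilon$ with $C_0e/(1-\vartheta^\beta)\le\frac1{2M}$. If $\varepsilon_1$ is small, Step 1 applies on $Q_{1/2}(z)$ for each $z\in Q_{1/2}$. By induction it applies on $Q_{\vartheta^j/2}(z)$, with $\vartheta^{j\beta}e$ in place of $e$ and with affine maps $\ell_j$ satisfying $|D\ell_j-D\ell|\le\frac1{2M}$. By \eqref{C1} and \eqref{Y1},
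\[
\fint_{Q_{\vartheta^j/4}(z)}|Dv-D\ell_j|\,dz\le C\vartheta^{j\beta}.
\]
Campanato's characterization of H\"older continuity completes the proof.
\end{proof}

\subsection{The degenerate regime}
We call a cylinder $Q=Q^{(\lambda)}_\varrho(z)$ in the domain of $v$ \emph{subintrinsic} if
\[
\inf_{c\in\R^N}\fint_Q|v-c|^mdz\le(\lambda\varrho)^m.
\]

\begin{Lem}\label{L:DR}
Let $A=0$. There are a universal $\vartheta\in(0,\frac14)$, and constants $\lambda_0,\sigma\in(0,1)$ and $C$, with the following property. Let $b\in\B$, $[b]\le\lambda_0$ and $0<\lambda\le\lambda_0$. Let $v$ be a $b_\lambda$-solution for which $Q_1$ is subintrinsic. Then $\int_{Q_{3/4}}|Dv|^pdz\le C$, and one of the following holds:
\begin{itemize}
\item[(D)] for every $z\in Q^{(1/2)}_\vartheta$, the cylinder $Q^{(1/2)}_\vartheta(z)$ lies in $Q_{1/4}$ and is subintrinsic;
\item[(N)] $\|Dv\|_{C^{\beta,\beta/2}(Q_\sigma)}\le C$.
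\end{itemize}
\end{Lem}

\begin{proof}
We may assume $\fint_{Q_1}|v|^mdz\le1$. Since $b_\lambda\in\B$, Lemma \ref{L:cacc} with any linear $\ell$ such that $|D\ell|=1$ bounds $v$ in $L^\infty_tL^2_x\cap L^p_tW^{1,p}_x\cap L^{m^*}$ on $Q_{3/4}$.

Let $\Theta=2^{1+|p-2|/2}$, so that the cylinders in (D) lie in $Q_{\Theta\vartheta}$. Take $C_1,\alpha_1$ from Lemma \ref{L:plap}, and $\varepsilon_1$ from Lemma \ref{L:NDR} with $M=C_1$. Fix $\vartheta$ and $\sigma$ with
\[
\Theta\vartheta\le\tfrac14,\qquad C_1(\Theta\vartheta)^{1+\alpha_1}\le\tfrac{\vartheta}{12},\qquad4\sigma\le\tfrac14,\qquad4C_1(4\sigma)^{\alpha_1}\le\varepsilon_1.
\]
The constant in (N) is the one that Lemma \ref{L:NDR} gives on $Q_{4\sigma}$. If no $\lambda_0$ works, let $v_k$ be a counterexample for $\lambda_0=1/k$. Denote its rescaled field by $b_k$, and the coefficient from \eqref{A4} at $(0,t)$ by $\tilde b_k(t)$. Along a subsequence, on $Q_{3/4}$,
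\[
v_k\to v\text{ in }L^m,\qquad Dv_k\rightharpoonup Dv\text{ in }L^p,\qquad F_k:=b_k(z,Dv_k)\rightharpoonup F\text{ in }L^{p'},
\]
and $\tilde b_k\to\tilde b$ weakly$^*$. Then $\partial_tv=\Div F$, so $v$ is continuous in time with values in $L^2_\loc$. For $0\le\zeta\in C_0^\infty(Q_{3/4})$ we have
\[
\int\zeta F_k\cdot Dv_k\,dz=\int\tfrac12|v_k|^2\partial_t\zeta-F_k\cdot(v_k\otimes D\zeta)\,dz,
\]
and the same identity holds for $v$ and $F$. Hence $\int\zeta F_k\cdot(Dv_k-Dv)\,dz\to0$.

By \eqref{A4}, $b_k(z,\xi)-\tilde b_k(t)|\xi|^{p-2}\xi\to0$ uniformly for bounded $\xi$. With $\xi=Dv$ this convergence holds in $L^{p'}$ by dominated convergence. Also $\tilde b_k(Dv_k-Dv)=D(\tilde b_k(v_k-v))\rightharpoonup0$ in $L^p$. Therefore $\int\zeta\,b_k(z,Dv)\cdot(Dv_k-Dv)\,dz\to0$. Now \eqref{mono} shows that $V(Dv_k)\to V(Dv)$ in $L^2_\loc$. It follows that $F=\tilde b(t)|Dv|^{p-2}Dv$, and Lemma \ref{L:plap} applies to $v$.

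If $|Dv(0)|\le\frac14$, then on each cylinder in (D) the map $v$ differs from a constant by at most $\frac\vartheta4+\frac\vartheta{12}<\frac\vartheta2$. So $v_k$ satisfies (D) for large $k$. If $\frac14<|Dv(0)|\le C_1$, let $\ell=v(0)+Dv(0)x$. For large $k$ the map $v_k$ satisfies $E(4\sigma,\ell)+[b_k]\le\varepsilon_1$, and Lemma \ref{L:NDR} yields (N). Both cases contradict the choice of $v_k$.
\end{proof}

\subsection{Combining the two regimes}

\begin{Prop}\label{P:pen}
There is a universal $\alpha_0>0$ such that for every $C_*$ there are $\delta_*\in(0,1]$ and $C$ with the following property. If $b\in\B$ and $v$ is a $b$-solution in $Q_1$ with
\[
\inf_c\int_{Q_1}|v-c|^mdz\le C_*,\qquad\fint_{Q_1}|Dv-A|^pdz\le\delta_*^p,\qquad[b]\le\delta_*,
\]
then $\|Dv\|_{C^{\alpha,\alpha/2}(Q_{1/8})}\le C$, where $\alpha=\min\{\beta,\alpha_0\}$.
\end{Prop}

\begin{proof}
Let $w=v-(v)_{Q_1}-Ax$. By \eqref{poin} and the remark after \eqref{flux}, $\|w\|_{L^1(Q_1)}\le C(\delta_*+\delta_*^{p-1})$. By Lemma \ref{L:cacc}, $\|w\|_{L^{m^*}(Q_{3/4})}\le C$. So $\|w\|_{L^m(Q_{3/4})}$ is as small as we wish if $\delta_*$ is small. For $A\neq0$ the claim follows from Lemma \ref{L:NDR} on $Q_{1/2}$.

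Let $A=0$. Fix $\varrho_0$ with $Q^{(\lambda_0)}_{\varrho_0}\subset Q_{1/8}$, and put $\lambda_j=2^{-j}\lambda_0$ and $\Cy_j(z)=Q^{(\lambda_j)}_{\vartheta^j\varrho_0}(z)$. For small $\delta_*\le\lambda_0$, the cylinder $\Cy_0(z)$ is subintrinsic for all $z\in Q_{1/2}$. After the scaling \eqref{scale}, Lemma \ref{L:DR} applies to every subintrinsic $\Cy_j(z)$. We first note that for almost every $z$ and all $j$,
\begin{equation}\label{pointwise}
\Cy_j(z)\text{ is subintrinsic}\quad\Longrightarrow\quad|Dv(z)|\le C\lambda_j.
\end{equation}
To see this, apply the lemma to $\Cy_j(z),\Cy_{j+1}(z),\dots$ as long as (D) holds. If (N) occurs at some index $i\ge j$, then $|Dv|\le C\lambda_i$ near $z$. Otherwise $\fint_{\Cy_{i+1}(z)}|Dv|^pdz\le C\lambda_i^p$ for all $i\ge j$. In that case $Dv(z)=0$ if $z$ is a Lebesgue point with respect to axis-parallel boxes. As $p>1$, almost every point is such a point \cite{JMZ}.

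Now fix $z\in Q_{1/8}$. Let $J\le\infty$ be the first index for which (D) fails on $\Cy_J(z)$. For finite $j\le J$, all cylinders $\Cy_j(z')$ with $z'\in\Cy_j(z)$ are subintrinsic. By \eqref{pointwise}, $|Dv|\le C\lambda_j$ a.e.\ in $\Cy_j(z)$. With $\omega=\vartheta/\Theta$ we have $\Cy_j(z)\supset Q_{c\omega^j}(z)$ for a constant $c>0$. If $J<\infty$, then (N) gives in addition
\[
\osc_{Q_\varrho(z)}Dv\le C\lambda_J(\varrho/\omega^J)^\beta\qquad\text{for }\varrho\le\sigma c\,\omega^J.
\]
Define $\alpha_0$ by $\omega^{\alpha_0}=\frac12$. The two estimates imply $\osc_{Q_\varrho(z)}Dv\le C\varrho^\alpha$ for all $\varrho\le c$.
\end{proof}

\subsection{Removing the penalization}\label{SS:remove}
We now prove $\varepsilon$-regularity for the original system. The long cylinders allowed here are needed for Theorem \ref{T3}.

\begin{Prop}\label{P:eps}
For every $K\ge1$ there are $\delta,\varepsilon,\varrho_*>0$ with the following property. Let $u$ be a weak solution of \eqref{sys}. Let $\varrho\le\varrho_*$, $\tau\ge1$, $I=(t_0-\tau\varrho^2,t_0+\tau\varrho^2)$ and $\Q=B_\varrho(x_0)\times I\Subset\Omega_T$. Assume that
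\begin{equation}\label{E1}
\int_{\Q\cap\{|Du-A|>\delta\}}|Du-A|^pdz\le\varepsilon\varrho^{n+2}
\end{equation}
and, if $p<2$, that
\begin{equation}\label{E2}
\fint_I\inf_c\Big(\fint_{B_\varrho(x_0)}|u-c|^rdx\Big)^{\frac1r}dt\le K\varrho\,\tau^{\frac1{2-p}}.
\end{equation}
Then $Du\in C_\loc^{\alpha,\alpha/2}$ in $B_{\varrho/2}(x_0)\times\{|t-t_0|<\tau\varrho^2/2\}$, with $\alpha$ from Proposition \ref{P:pen}.
\end{Prop}

\begin{proof}
After the scaling \eqref{scale} with $\lambda=1$ we have $\Q=B_1\times(-\tau,\tau)$, and \eqref{A3} holds with $L\varrho_*^\beta$ in place of $L$.

\textbf{Step 1: Set-up.} By \eqref{poin} there is $C_*$ such that $\inf_c\int_{Q_1}|v-c|^mdz\le C_*$ for every $b$-solution with $\fint_{Q_1}|Dv-A|^mdz\le1$. If $p<2$, we take $C_*$ also larger than the constant in Lemma \ref{L:smooth}. Proposition \ref{P:pen} provides $\delta_*$, and we fix $\delta\le\delta_*/4$ with $|A|+2\delta\le R$. For $\sigma\in[\delta,2\delta]$ let
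\[
\Psi_\sigma(\xi)=\min_{|\xi'-A|\le\sigma}|V(\xi)-V(\xi')|^2 .
\]
This is non-increasing in $\sigma$. By \eqref{V1} and \eqref{G2},
\begin{equation}\label{Psi}
G(\xi)+(|\xi|-2R)_+\le C\Psi_\sigma(\xi),\qquad|\xi-A|^p\le(3\delta)^p+C\Psi_\sigma(\xi),
\end{equation}
and $\Psi_\delta(\xi)\le C|\xi-A|^p\one_{\{|\xi-A|>\delta\}}$.

Let $\mu=\kappa/3$ if $p<2$, and $\mu=1$ otherwise. Below we find $\theta\in(0,1)$ and $C_3,\gamma>0$ that do not depend on the small number $y_0>0$. Put $y_k=\theta^ky_0$ and $d_k=y_k^{1/(2n+4)}$. Starting from $\varrho_0=1$, $\tau_0=\tau$ and $\delta_0=\delta$, define
\[
\varrho_{k+1}=\varrho_k-2d_k,\qquad\tau_{k+1}=\tau_k-2\tau d_k^\mu,\qquad\delta_{k+1}=\delta_k+C_3y_k^\gamma.
\]
For small $y_0$ we have $\varrho_k\ge\frac12$, $\tau_k\ge\frac\tau2$ and $\delta_k\le2\delta$ for all $k$. With $\Q_k=B_{\varrho_k}\times(-\tau_k,\tau_k)$ we claim that
\begin{equation}\label{ind}
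Y_k:=\int_{\Q_k}\Psi_{\delta_k}(Du)\,dz\le y_k.
\end{equation}
For $k=0$ this follows from \eqref{E1} with $\varepsilon=y_0/C$. We assume \eqref{ind} for some $k$ and write $d=d_k$.

\textbf{Step 2: The comparison map.} To freeze the $u$-dependence we use the Lipschitz truncation of \cite{AF} on time slices. Let $H\ge1$. Let $Z$ be the set of $(x,t)\in\Q_k$ at which the spatial maximal function of $(|Du(\cdot,t)|-2R)_+\one_{B_{\varrho_k}}$ exceeds $H$. The weak type estimate and \eqref{Psi} give $|Z|\le CY_k/H$. Outside $Z$ and a null set, $u(\cdot,t)$ is Lipschitz with constant $H'=C(H+R)$. Define
\[
\hat u^i(x,t)=\essinf\big\{u^i(x',t)+H'|x-x'|:\ x'\in B_{\varrho_k},\ (x',t)\notin Z\big\},
\]
and $\hat u(\cdot,t)=0$ if the set of these $x'$ is null. After a change on a null set of times, $\hat u$ is Borel, $CH'$-Lipschitz in $x$, and equal to $u$ a.e.\ in $\Q_k\setminus Z$. The field
\[
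b(z,\xi)=a(z,\hat u(z),\xi)+DG(\xi)
\]
belongs to $\B$. It satisfies $[b]\le\delta_*$ once $\varrho_*$ is small in terms of $H$.

If $p\ge2$, let $t_*=-\tau_k$. If $p<2$, use \eqref{E2} to choose $t_*\in(-\tau_k,-\tau_k+\tau d^\mu)$ with
\begin{equation}\label{slice}
\inf_c\|u(\cdot,t_*)-c\|_{L^r(B_1)}\le CKd^{-\mu}\tau^{\frac1{2-p}}.
\end{equation}
Let $\Q'=B_{\varrho_k}\times(t_*,\tau_k)$, so that $\Q_{k+1}\subset\Q'\subset\Q_k$. Let $v$ be the $b$-solution in $\Q'$ with the initial and lateral values of $u$. It exists by the theory of monotone operators \cite[Chapitre 2]{Lio}, applied to $v-u$ in the space $W_0^{1,p}\cap L^2$. Testing the difference of the two systems with $u-v$ and using \eqref{mono}, we get
\begin{align*}
c_0\int_{\Q'}|V(Du)-V(Dv)|^2dz&\le\int_{\Q'\cap Z}2L|Dv|^{p-1}|Du-Dv|\,dz\\
&\quad+\int_{\Q'}DG(Dv)\cdot(Du-Dv)\,dz.
\end{align*}
Since $G$ is convex and vanishes for $|\xi|\le R$,
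\[
DG(Dv)\cdot(Du-Dv)\le G(Du)\one_{\{|Dv|>R\}}-G(Dv).
\]
We apply \eqref{G1} on $Z$, where the resulting term $G(Dv)$ is cancelled by the last inequality. The remaining error is $CR^p|Z|\le CY_k/H$, with $C$ independent of $H$. Fixing $H$ large and using \eqref{Psi}, we arrive at
\begin{equation}\label{comp}
\int_{\Q'}|V(Du)-V(Dv)|^2dz\le C_2\int_{\Q'\cap\{|Dv|>R\}}\Psi_{\delta_k}(Du)\,dz+\tfrac12Y_k.
\end{equation}
In particular $\int_{\Q'}\Psi_{\delta_k}(Dv)\,dz\le Cy_k$.

\textbf{Step 3: Gradient bound outside the layer.} Let $(x_1,t_1)\in\Q_{k+1}$. The map $\tilde v(x,t)=d^{-1}v(x_1+dx,t_1+d^2t)$ is defined on $B_2\times(-S,1)$, where $S=(t_1-t_*)/d^2\ge\tau d^{\mu-2}\ge1$. It satisfies
\begin{equation}\label{small}
\int_{B_2\times(-S,1)}\Psi_{\delta_k}(D\tilde v)\,dz\le Cy_kd^{-n-2}=Cy_k^{1/2}.
\end{equation}
Let $y_0$ be small. By \eqref{Psi}, the mean of $|D\tilde v-A|^p$ is then at most $(4\delta)^p\le\delta_*^p$ on $Q_1$ and on each $B_2\times(-s,0)$ with $1\le s\le S$. For $p\ge2$ this gives $\inf_c\int_{Q_1}|\tilde v-c|^mdz\le C_*$. For $p<2$ the same bound follows from Lemma \ref{L:smooth}. Indeed, $(2-p)(1+\frac nr)=2-3\mu$, so \eqref{slice} gives, for small $y_0$,
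\[
\inf_c\|\tilde v(\cdot,-S)-c\|^{2-p}_{L^r(B_2)}\le\big(CKd^{-1-\frac nr-\mu}\big)^{2-p}\tau\le CK\tau d^{2\mu-2}\le S.
\]
Proposition \ref{P:pen} now yields $\|D\tilde v\|_{C^{\alpha,\alpha/2}(Q_{1/8})}\le C$.

Suppose that $|D\tilde v(0)-A|=\delta_k+h$ with $h>0$. Then $|D\tilde v-A|\ge\delta_k+h/2$ on $Q_{ch^{1/\alpha}}$, and there $\Psi_{\delta_k}(D\tilde v)\ge ch^{\max\{2,p\}}$. By \eqref{small}, $h\le C_3y_k^\gamma$, where $\frac1{2\gamma}=\max\{2,p\}+\frac{n+2}\alpha$. This fixes $C_3$ and $\gamma$, and proves
\begin{equation}\label{grad}
|Dv-A|\le\delta_{k+1},\qquad\text{hence}\qquad|Dv|\le R,\qquad\text{in }\Q_{k+1}.
\end{equation}

\textbf{Step 4: Hole filling.} By \eqref{grad} and \eqref{comp},
\begin{align*}
Y_{k+1}\le\int_{\Q_{k+1}}|V(Du)-V(Dv)|^2dz&\le C_2\int_{\Q_k\setminus\Q_{k+1}}\Psi_{\delta_k}(Du)\,dz+\tfrac12Y_k\\
&\le C_2(Y_k-Y_{k+1})+\tfrac12Y_k.
\end{align*}
Thus $Y_{k+1}\le\theta Y_k$ with $\theta=(C_2+\frac12)/(C_2+1)$, and \eqref{ind} holds for all $k$.

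Letting $k\to\infty$, we find $|Du-A|\le2\delta$ a.e.\ in $B_{1/2}\times(-\frac\tau2,\frac\tau2)$. There $u$ is Lipschitz in $x$ and $DG(Du)=0$. So $u$ is a $b$-solution for $b=a(z,u(z),\xi)+DG(\xi)$, and $[b]\le\delta_*$. By the choice of $C_*$, Proposition \ref{P:pen} applies on every standard cylinder contained in this set.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
The condition is clearly necessary. Conversely, suppose that it holds at $z_0$. The assumptions on $q$ imply $q>p_*$. So for $p<2$ we can choose $r\ge2$ with $r>n(2-p)/p$ and $W^{1,q}(B_1)\subset L^r(B_1)$. By the Sobolev--Poincar\'e inequality, \eqref{E2} holds with $\tau=1$ on all $Q_{\varrho_j}(z_0)$, with one constant $K$. For every $p>1$, condition \eqref{E1} holds when $j$ is large. Proposition \ref{P:eps} shows that $Du$ is H\"older continuous near $z_0$.

At a point of $\mathcal R$ the condition holds for every $q$. We may therefore take $r=n+1$ there if $p<2$. Then $\alpha_0$ depends only on $n,N,p,\nu,L$. \qed

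\section{The size of the singular set}\label{S:size}

\subsection{Higher integrability at the critical exponent}
We use the stopping time argument of \cite{KL}, but at a small level, where the critical term can be absorbed.

\begin{Prop}\label{P:crit}
Let $n\ge3$ and $p=\frac{2n}{n+2}$. Let $u$ locally belong to $C^0_tL^2_x\cap L^p_tW^{1,p}_x$ and satisfy $\partial_tu=\Div F$ in $\Omega_T$, where $|F|\le L|Du|^{p-1}$ and $F\cdot Du\ge\nu|Du|^p$. Then $Du\in L^q_\loc(\Omega_T)$ for some $q=q(n,N,\nu,L)>p$.
\end{Prop}

\begin{proof}
\textbf{Step 1.} Consider a solution near $\overline{Q_2}$ with $E:=\fint_{Q_2}|Du|^pdz\le1$. Put $e=\fint_{Q_2}|Du|\,dz$ and $w=u-(u)_{Q_2}$. Since $p<2$, we have $\|F\|_{L^1(Q_2)}\le Ce^{p-1}$. By \eqref{poin} and the embedding $W^{1,p}\subset L^2$,
\[
\int_{Q_2}|w|\,dz\le Ce^{p-1},\qquad\int_{-4}^4\|w(\cdot,t)\|^p_{L^2(B_2)}dt\le C\big(E+e^{p(p-1)}\big).
\]
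Let $\mathcal E(s)=\sup_{|t|<s^2}\int_{B_s}|w|^2dx+\int_{Q_s}|Du|^pdz$. For $1\le s<s'\le2$, the energy estimate and $|w|^p\le|w|+|w|^2$ give
\begin{align*}
\mathcal E(s)&\le\frac C{(s'-s)^2}\Big[e^{p-1}+\mathcal E(s')^{1-\frac p2}\big(E+e^{p(p-1)}\big)\Big]\\
&\le\tfrac12\mathcal E(s')+\frac{C}{(s'-s)^{4/p}}\big(e^{p-1}+E^{2/p}\big).
\end{align*}
The iteration lemma \cite[Lemma 6.1]{Gi} yields $\fint_{Q_1}|Du|^pdz\le C(e^{p-1}+E^{2/p})$. As $2/p>1$, there are $\varepsilon_*,c_1\in(0,1)$ such that
\begin{equation}\label{stop}
\fint_{Q_2}|Du|^pdz\le\varepsilon_*=\fint_{Q_1}|Du|^pdz
\end{equation}
implies $e\ge c_1$. Fix $c_2>0$ with $c_2+c_2^{p-1}\le c_1/2$ and $c_2^p\le\varepsilon_*/2$. The sets $\{|Du|\le c_2\}$ and $\{|Du|>1/c_2\}$ contribute at most $c_1/2$ to $e$. So \eqref{stop} implies
\begin{equation}\label{mid}
\int_{Q_2\cap\{c_2<|Du|\le1/c_2\}}|Du|^pdz\ge c>0.
\end{equation}

\textbf{Step 2.} For $\lambda\ge1$, the cylinders
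\[
\Cy_\varrho(z)=B_{\lambda^{(p-2)/2}\varrho}(x)\times(t-\varrho^2,t+\varrho^2)\subset Q_\varrho(z)
\]
are the balls of a metric. They are intrinsic cylinders with parameter $\lambda$, and their measure is $c\lambda^{-p}\varrho^{n+2}$ because $p=p_*$. Write $Y(\mu,U)=\int_{U\cap\{|Du|>\mu\}}|Du|^pdz$. Let $U\Subset\Omega_T$ be open, and let $y>0$ satisfy $Y(c_2\lambda,U)\le y$. Put $d=Cy^{1/(n+2)}$ and $U'=\{z:\overline{Q_{10d}(z)}\subset U\}$. If $C$ is large, then
\[
\fint_{\Cy_\varrho(z)}|Du|^pdz\le c_2^p\lambda^p+\frac{y}{|\Cy_\varrho|}<\varepsilon_*\lambda^p\qquad\text{for }z\in U',\ d\le\varrho\le10d.
\]
For a.e.\ $z\in U'$ with $|Du(z)|>\lambda/c_2$ there is therefore a largest radius $\varrho_z<d$ at which this mean equals $\varepsilon_*\lambda^p$. The scaling \eqref{scale} preserves the hypotheses and leads to \eqref{stop}. By \eqref{mid},
\[
\int_{\Cy_{10\varrho_z}(z)}|Du|^pdz\le\lambda^p|\Cy_{10\varrho_z}|\le C\int_{\Cy_{2\varrho_z}(z)\cap\{c_2\lambda<|Du|\le\lambda/c_2\}}|Du|^pdz.
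\]
Vitali's covering lemma gives $Y(\lambda/c_2,U')\le C\,[Y(c_2\lambda,U)-Y(\lambda/c_2,U')]$. Hence $Y(\lambda/c_2,U')\le\theta y$ with $\theta=C/(C+1)$.

Let $U_0\Subset U\Subset\Omega_T$. Choose $y$ so small that all the layers of width $10C(\theta^ky)^{1/(n+2)}$, $k\ge0$, fit between $U_0$ and $\partial U$. Then choose $\mu\ge1$ with $Y(\mu,U)\le y$. By iteration, $Y(c_2^{-2k}\mu,U_0)\le\theta^ky$ for all $k$. Thus $Du\in L^q(U_0)$ whenever $c_2^{-2(q-p)}\theta<1$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
In view of Theorem \ref{T2}, only the dimension estimate remains. We follow the fractional differentiability method of \cite{Mi1,Mi2,DM05}. There is $q>\max\{p,\frac{n(2-p)}2\}$ with $Du\in L^q_\loc$. This follows from \cite{KL} if $p>p_*$, from Proposition \ref{P:crit} if $p=p_*$, and from \eqref{Aq} otherwise. As $q>p_*$, \eqref{poin} and \eqref{GN} show that $u\in L^{q(n+2)/n}_\loc$, an exponent larger than $2$. In this proof all norms are taken on compact subsets, and $\gamma$ denotes positive exponents that depend only on $n,p,q,\beta$.

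Let $\Delta_hf(x,t)=f(x+h,t)-f(x,t)$, $F=a(z,u,Du)$ and $\omega_h=\min\{1,(|h|+|\Delta_hu|)^\beta\}$. We test the system for $\Delta_hu$ with $\zeta\Delta_hu$, where $0\le\zeta\in C_0^\infty(\Omega_T)$. By \eqref{A3}, \eqref{mono} and \eqref{Y2},
\begin{equation}\label{diff}
\begin{aligned}
\sup_t\int\zeta|\Delta_hu|^2dx+\int\zeta|\Delta_hV(Du)|^2dz&\le C\int_{\operatorname{spt}\zeta}|\Delta_hu|^2+\omega_h^2|Du|^p\,dz\\
&\quad+C\int\Big|\int\Delta_hF\cdot(\Delta_hu\otimes D\zeta)\,dx\Big|\,dt.
\end{aligned}
\end{equation}
We have $\|\Delta_hu\|_{L^p}\le C|h|$. By H\"older's inequality and the higher integrability of $u$ and $Du$, the right side is at most $C|h|^\gamma$. Hence $\|\Delta_hDu\|_{L^p}\le C|h|^\gamma$ by \eqref{V1}.

Let $u_\sigma$ be the spatial mollification of $u$ with a non-negative even kernel supported in $B_\sigma$. Then $\|Du-Du_\sigma\|_{L^1}\le C\sigma^\gamma$, and the system gives $\|\partial_tDu_\sigma\|_{L^1}\le C\sigma^{-2}$. With $\sigma=|s|^{1/4}$ we obtain $\|Du(\cdot,\cdot+s)-Du\|_{L^1}\le C|s|^\gamma$. Let $q_1$ be the midpoint of $\max\{p,\frac{n(2-p)}2\}$ and $q$. By interpolation,
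\begin{equation}\label{frac}
\|Du(\cdot+z')-Du\|^{q_1}_{L^{q_1}}\le C\varrho^{2\gamma_0}\qquad\text{for }z'\in Q_\varrho,
\end{equation}
with some $\gamma_0=\gamma_0(n,p,q,\beta)\in(0,1)$.

Fix $U\Subset\Omega_T$ and let $\varrho_j=2^{-j}$, with $j$ large. Let $E_j$ be the set of $z\in U$ such that
\[
\fint_{Q_{\varrho_j}(z)}\big|Du-(Du)_{Q_{\varrho_j}(z)}\big|^{q_1}dz>\varrho_j^{\gamma_0}.
\]
By \eqref{frac}, a disjoint family of cylinders $Q_{\varrho_j}(z)$ with $z\in E_j$ has at most $C\varrho_j^{-(n+2-\gamma_0)}$ members. If the family is maximal, the doubled cylinders cover $E_j$. Hence $\dim_{\mathcal P}(\limsup_jE_j)\le n+2-\gamma_0$. At every other point $z\in U$, the means $(Du)_{Q_{\varrho_j}(z)}$ form a Cauchy sequence, and $z\in\mathcal R$ by Theorem \ref{T2} with the exponent $q_1$. \qed

\subsection{Proof of Theorem \ref{T3}}
Let $\kappa>0$ be given by \eqref{kappa}. All norms are again local.

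\textbf{Step 1: Fractional differentiability.} We claim that
\begin{equation}\label{Ngamma}
\sup_t\|\Delta_hu(\cdot,t)\|_{L^2}+\|\Delta_hV(Du)\|_{L^2}\le C|h|^\gamma
\end{equation}
holds with $\gamma=\beta$. It is trivial for $\gamma=0$. So it suffices to pass from $\gamma<\beta$ to
\[
\gamma'=\min\big\{\beta,\tfrac{1+\gamma}2,\gamma+\tfrac\kappa4\big\}.
\]
We use \eqref{diff}, where now $\omega_h=|h|^\beta$. Since $p<2$, \eqref{Ngamma} and H\"older's inequality give $\|\Delta_hDu\|_{L^p}\le C|h|^\gamma$. Moving $\Delta_h$ from $F$ to the other factor, we bound the last term in \eqref{diff} by $C|h|^{1+\gamma}$. It remains to show that $\|\Delta_hu\|_{L^2}\le C|h|^{\gamma'}$.

Put
\[
g=\sigma^{-1}|u_\sigma-u_{\sigma/2}|+|Du_\sigma-Du_{\sigma/2}|,\qquad\psi=\fint_{B_\sigma}|\Delta_hDu|\,dh.
\]
Since $u_\sigma-u_{\sigma/2}$ vanishes for affine $u$, we have $g\le C\psi$ and $\sigma g\le C\fint_{B_\sigma}|\Delta_hu|\,dh$. Call a time $t$ good if $\|u(\cdot,t)\|_{L^r}\le\sigma^{-\kappa/2}$. The other times have measure at most $C\sigma^{\kappa/2}$. By \eqref{Ngamma} they contribute at most $C\sigma^{2\gamma+\kappa/2}$ to $\int\sigma^2g^2dz$.

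At a good time, $g+|Du_\sigma|\le H:=C\sigma^{-1-n/r-\kappa/2}$, and hence $|Du|\le H+C\psi$. By Jensen's inequality and \eqref{V1},
\[
H^{p-2}g^2\le CH^{p-2}\min\{H,\psi\}^2\le C(H+\psi)^{p-2}\psi^2\le CW_{|Du|}(\psi)\le C\fint_{B_\sigma}|\Delta_hV(Du)|^2dh.
\]
As $\sigma^2H^{2-p}\le C\sigma^{\kappa/2}$, the good times also contribute at most $C\sigma^{2\gamma+\kappa/2}$. Thus $\|\sigma g\|_{L^2}\le C\sigma^{\gamma'}$. Summing over small dyadic $\sigma$, we conclude that
\[
\|\Delta_hu\|_{L^2}\le C|h|+C\sum_\sigma\min\{1,|h|/\sigma\}\,\sigma^{\gamma'}\le C|h|^{\gamma'}.
\]

\textbf{Step 2: Most long cylinders are regular.} Fix $\gamma\in(\frac{2-p}p,\beta)$ and an open $U\Subset\Omega_T$. By Step 1, for small $h_0$ the function
\[
\mathcal F=\int_{B_{h_0}}|\Delta_hV(Du)|^2|h|^{-n-2\gamma}dh
\]
is integrable on $U$. Let $z_0\in U$ be a Lebesgue point, with respect to standard cylinders, of $\mathcal F$, of $|u|^r$, and of $Du$ in $L^p$. Put $A=Du(z_0)$ and $K=C(n)(1+|u(z_0)|)$ with $C(n)$ large. Take $\delta,\varepsilon$ from Proposition \ref{P:eps}.

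Let $\xi(t)=Du_\sigma(x_0,t)$. By \eqref{glue}, applied to the derivatives of the kernel,
\[
\sup_{|t-t_0|<\sigma^2}|\xi(t)-A|\le C\fint_{Q_\sigma(z_0)}|Du-A|+|a(z,Du)-a(x_0,t,A)|\,dz\le\frac\delta2
\]
for small $\sigma$. At points of $Q_\sigma(z_0)$ with $|Du-A|>\delta$, Jensen's inequality therefore gives
\[
|Du-A|^p\le CW_{|Du|}(|Du-\xi(t)|)\le C\fint_{B_{2\sigma}}|\Delta_hV(Du)|^2dh\le C\sigma^{2\gamma}\mathcal F.
\]
Let $\varrho=\sigma^{2/p}$ and $\tau=\varrho^{p-2}$, so that $\tau\varrho^2=\sigma^2$. Consider the cylinders $B_\varrho(x)\times(t_0-\sigma^2,t_0+\sigma^2)$ with $x\in B_{\sigma/2}(x_0)$. For small $\sigma$ they lie in $Q_\sigma(z_0)$. The average over $x$ of the left side of \eqref{E1} is at most
\[
C\varrho^n\sigma^{2+2\gamma}=C\sigma^{2+2\gamma-4/p}\varrho^{n+2}=o(\varrho^{n+2}).
\]
The average of the left side of \eqref{E2} is at most $K/4$, while its right side equals $K$. So Proposition \ref{P:eps} applies for a set of $x$ that fills at least half of $B_{\sigma/2}(x_0)$. It follows that $|\mathcal R\cap Q_\sigma(z_0)|\ge c(n)|Q_\sigma|$ for all small $\sigma$. Thus almost no point is a density point of $\Sigma$, which means $|\Sigma|=0$. \qed

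\section{Counterexamples}\label{S:ex}

\subsection{Proof of Theorem \ref{T4}}
Let $\gamma=\frac p{2-p}$, so that $\gamma<\frac n2$. The function
\[
S(x,t)=\big((2-p)\gamma^{p-1}(n-\gamma)(1-t)\big)^{\frac1{2-p}}|x|^{-\gamma}
\]
is a well-known unbounded weak solution; see \cite[Section 1.2]{BDGL}. We have $S(\cdot,0)\in L^2_\loc\cap W^{1,q}_\loc$ for all $q<q_c:=\frac{n(2-p)}2$. Let $(x_k)$ be dense in $\R^n$ and let $p\le q_k\uparrow q_c$. Choose $M_k$ so large that $(S(\cdot,0)-M_k)_+$ is supported in a ball of measure at most $1$ and has norm at most $2^{-k}$ in $L^2\cap W^{1,q_k}$. Then
\[
u_0=\sum_k\big(S(\cdot-x_k,0)-M_k\big)_+
\]
belongs to $L^2(\R^n)\cap W^{1,q}(\R^n)$ for all $p\le q<q_c$.

Let $u$ be the $L^2$-gradient flow of $\frac1p\int|Du|^pdx$ starting at $u_0$. This flow commutes with translations, preserves order and contracts every $L^q$-norm \cite{BC}. Hence $u\ge0$ and $\|u(\cdot,t)\|_{W^{1,q}}\le C\|u_0\|_{W^{1,q}}$. By Sobolev's inequality, $u$ has the stated integrability.

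On the ball supporting the $k$-th summand, compare $u$ with the solution $S(\cdot-x_k,t)-M_k$. The latter is non-positive on the lateral boundary and lies below $u_0$ initially. So $u\ge S(\cdot-x_k,t)-M_k$ there. Thus, for every $t\in(0,1)$, the function $u(\cdot,t)$ is unbounded on every ball. Hence $Du$ is bounded on no open set. \qed

\subsection{A homogeneous integrand}
We use the singular map of Ne\v cas \cite{Ne} in the trace-free form studied by \v Sver\'ak and Yan \cite{SY}. The strict convexity expressed by \eqref{k} below is their observation. We need a $p$-homogeneous integrand, so we give the construction.

Let $n\ge3$, and identify $\R^N$ with the trace-free symmetric $n\times n$ matrices. The group $O(n)$ acts orthogonally on $\R^N$ by conjugation, and hence on $\R^{Nn}$. For $\omega\in\mathbb S^{n-1}$ let
\[
\Phi(\omega)=\sqrt{\tfrac n{n-1}}\,\big(\omega\otimes\omega-\tfrac1nI\big),\qquad\mathbf R(\omega)=\Phi(\omega)\otimes\omega,
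\]
and let $\mathbf T(\omega)$ be the tangential gradient of $\Phi$. Put $s=\omega\cdot\omega'$. Then $\Phi(\omega)\cdot\Phi(\omega')=P(s):=\frac{ns^2-1}{n-1}$. Differentiating this identity gives
\begin{gather*}
\mathbf R(\omega)\cdot\mathbf R(\omega')=sP,\qquad\mathbf R(\omega)\cdot\mathbf T(\omega')=(1-s^2)P',\\
\mathbf T(\omega)\cdot\mathbf T(\omega')=(n-2+s^2)P'-s(1-s^2)P''.
\end{gather*}
The maps $X=\mathbf R+\mathbf T$ and $Y=\frac1{2n^2}(2n\mathbf R+(n-1)\mathbf T)$ are smooth and odd, and
\begin{equation}\label{k}
Y(\omega)\cdot X(\omega')=k(s):=\frac{(n^2-n+1)s-s^3}{n^2-n}.
\end{equation}
Here $k(\pm1)=\pm1$, and $k'>0$ on $[-1,1]$ because $n\ge3$. Hence $1-k(s)^2\ge c(1-s^2)$. Also $|X(\omega')-k(s)X(\omega)|^2\le C(1-s^2)$. For a small $\epsilon>0$, the positive definite quadratic forms
\[
\mathsf q_\omega(\xi)=(Y(\omega)\cdot\xi)^2+\epsilon\,\big|\xi-(Y(\omega)\cdot\xi)X(\omega)\big|^2=\mathsf q_{-\omega}(\xi)
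\]
therefore satisfy $\mathsf q_\omega(X(\omega'))\le1-c(1-s^2)$, with equality for $\omega=\pm\omega'$.

The function $\mathsf q=\max_\omega\mathsf q_\omega$ is $2$-homogeneous, $O(n)$-invariant and uniformly convex. At $X(\omega')$ the maximum is non-degenerate and is attained only at $\pm\omega'$. By the implicit function theorem, $\mathsf q$ is smooth on an invariant open cone containing $X(\mathbb S^{n-1})$, and $\mathsf q(X)=1$, $D\mathsf q(X)=2Y$.

We smooth $\mathsf q$ elsewhere by patching, as in \cite{Gh}. Let $\mathsf q^\sigma(\xi)$ be the average of $\mathsf q(\mathsf M\xi)$ over linear maps $\mathsf M$ of $\R^{Nn}$, with respect to a smooth probability density that depends only on $|\mathsf M-I|$ and is supported in $|\mathsf M-I|<\sigma$. Then $\mathsf q^\sigma$ is $2$-homogeneous, invariant, smooth for $\xi\ne0$, and uniformly convex with a constant independent of small $\sigma$. It converges to $\mathsf q$ in $C^2_\loc$ on the cone. Let $\zeta$ be an invariant $0$-homogeneous cut-off function supported in the cone and equal to $1$ near $X(\mathbb S^{n-1})$. For small $\sigma$, the function $\tilde{\mathsf q}=\mathsf q^\sigma+\zeta(\mathsf q-\mathsf q^\sigma)$ has positive definite Hessian for $\xi\ne0$. So has $\mathsf F=\frac1p\tilde{\mathsf q}^{\,p/2}$, since convexity of $\tilde{\mathsf q}^{1/2}$ gives
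\[
D^2\mathsf F\ge\tfrac12\min\{1,p-1\}\,\tilde{\mathsf q}^{\frac{p-2}2}D^2\tilde{\mathsf q}.
\]
By homogeneity, $a=D\mathsf F$ satisfies \eqref{A1}--\eqref{A3}. Moreover,
\begin{equation}\label{DF}
D\mathsf F(X(\omega))=Y(\omega).
\end{equation}

\subsection{Proof of Theorem \ref{T5}}
\textbf{Step 1: A scalar equation.} Write $x=\varrho\omega$. The $O(n)$-equivariant maps are those of the form $f(\varrho)\Phi(\omega)$, and their gradient is $f'\mathbf R+(f/\varrho)\mathbf T$. The function $J(s_1,s_2)=\mathsf F(s_1\mathbf R+s_2\mathbf T)$ does not depend on $\omega$. It is $p$-homogeneous, with positive definite Hessian outside the origin. By uniqueness, the Cauchy--Dirichlet problem in $B_2$ with equivariant data has an equivariant solution $U=f(\varrho,t)\Phi(\omega)$. The profile $f$ is a weak solution of
\[
\partial_tf=\mathcal Lf:=\varrho^{1-n}\big(\varrho^{n-1}J_1(f',f/\varrho)\big)'-\varrho^{-1}J_2(f',f/\varrho),
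\]
where subscripts denote partial derivatives of $J$. This equation obeys the comparison principle: test with $(f-g)_+\Phi$ and use the monotonicity of $DJ$. By \eqref{DF}, $J_1(1,1)=\frac1n$ and $J_2(1,1)=\frac{n-1}n$. Hence $\mathcal L\varrho=0$.

Suppose that $c\varrho\le f\le C\varrho$ near $(0,t)$, with $c>0$. Then $(0,t)$ is a singular point of $U$. Indeed, $U$ is even in $x$, so continuity of $DU$ would force $|U|=o(|x|)$.

\textbf{Step 2: The case $p>2$.} Let $j=\max\{3,\frac p{p-2}\}$. Choose $g\in C^2([0,2])$, positive on $(0,1)$, with $g=\varrho$ on $[0,\frac14]$ and $g=(1-\varrho)_+^j$ on $[\frac34,2]$. Then $\mathcal Lg=0$ on $(0,\frac14]$, and on $[\frac14,2]$ we have
\[
|\mathcal Lg|\le C(|g|+|g'|)^{p-2}(|g|+|g'|+|g''|)\le C_4g.
\]
Let $\varphi_\pm>0$ solve $\varphi_\pm'=\pm C_4\varphi_\pm^{p-1}$ on $[0,1]$ with the same small initial value $\varphi_0$. Let $U$ have the initial profile $\varphi_0g$ and zero lateral values. By comparison, $\varphi_-g\le f\le\varphi_+g$. So $U$ vanishes for $|x|\ge1$ and extends by zero to a bounded solution on $\R^n\times(0,1)$. It is singular on $\{0\}\times(0,1)$.

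Let $\mathcal K\subset B_1$ be compact and nowhere dense with $|B_1\setminus\mathcal K|<\varepsilon$. Choose inductively disjoint closed balls $\overline{B_{r_k}(x_k)}\subset B_1\setminus\mathcal K$ whose centers accumulate at every point of $\mathcal K$. Put
\[
u(x,t)=\sum_kr_k^{\frac p{p-2}}\,U\Big(\frac{x-x_k}{r_k},t\Big).
\]
The summands are solutions with disjoint supports, and the series converges in the energy space. So $u$ is a bounded weak solution. Its singular set is closed and contains each $\{x_k\}\times(0,1)$. Hence it contains $\mathcal K\times(0,1)$.

\textbf{Step 3: The case $p<2$.} Let $g_\pm=\varrho\pm\epsilon\varrho^2$. Denote by $h_1(s)$ and $h_2(s)$ the values of $(n-1)J_1-J_2$ and of $J_1$ at $(1+2s,1+s)$. Then $h_1(0)=0$ and
\[
\mathcal Lg_\pm=\pm\epsilon\,\big[h_1(s)/s+h_2'(s)\big],\qquad s=\pm\epsilon\varrho.
\]
Euler's relation for homogeneous functions gives $h_1'(0)+h_2'(0)=(n+1)J_{11}(1,1)>0$. For small $\epsilon$ we thus have $\varrho/2\le g_\pm\le2\varrho$ and $\pm\mathcal Lg_\pm\ge cg_\pm$ on $(0,2]$, with some $c>0$.

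Let $\varphi(t)=(c(2-p)t_+)^{1/(2-p)}$. Then $\underline f=\varphi(t)g_+$ is a subsolution and $\overline f=\varphi(1-t)g_-$ is a supersolution. Let $U$ have zero initial values and the lateral profile $\min\{\underline f(2,t),\overline f(2,t)\}$, which is Lipschitz in $t$. By comparison, $0\le f\le\overline f$ for all $t>0$, and $f\ge\underline f$ for small $t>0$. So $U$ extends by zero to a bounded solution on $B_2\times\R$ that vanishes for $t\notin(0,1)$. It is singular at $(0,t)$ for small $t>0$.

Let $\mathcal K\subset(0,1)$ be compact and nowhere dense with $|B_1|\,(1-|\mathcal K|)<\varepsilon$. Choose disjoint intervals $[t_k,t_k+\tau_k]\subset(0,1)\setminus\mathcal K$ and points $x_k\in B_1$ such that $(x_k,t_k)$ accumulates at every point of $B_1\times\mathcal K$. As in Step 2,
\[
u(x,t)=\sum_k\tau_k^{\frac1{2-p}}\,U\Big(x-x_k,\frac{t-t_k}{\tau_k}\Big)
\]
is a bounded weak solution in $B_1\times(0,1)$. Its singular set contains $B_1\times\mathcal K$. \qed

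\end{document}
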